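\documentclass[a4paper,10pt]{amsart}
\usepackage[british]{babel}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theoA}{Theorem}
\renewcommand{\thetheoA}{\Alph{theoA}}
\newtheorem{propA}[theoA]{Proposition}
\newtheorem{lemm}{Lemma}[section]
\theoremstyle{definition}
\newtheorem*{defi*}{Definition}
\theoremstyle{remark}
\newtheorem*{rema*}{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\Fv}{\mathbf{F}_{v}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\X}{\mathscr{X}}
\newcommand{\Y}{\mathscr{Y}}
\newcommand{\cG}{\mathscr{G}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\vpi}{\varpi}
\newcommand{\lm}{\lambda}
\newcommand{\baar}{\overline}
\DeclareMathOperator{\red}{red}
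\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}

\title{A short proof of the $p$-adic equidistribution of CM points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Disegni determined which sequences of CM points, with $p$-conductor tending to infinity, converge in the Berkovich analytification of a Shimura curve at a place above $p$, and he identified their limits. His proof rests on quasicanonical liftings and on an intersection formula in the Lubin--Tate tower.

We prove the same theorem, in the same generality, without deformation theory or intersection theory. The divisible module of a CM point of conductor $s$ has an endomorphism whose square kills the $\vpi^{s}$-torsion. Together with the formula for the product of the torsion points, it yields two inequalities, and the theorem follows from them by compactness.
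\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of the main result}

Galois orbits of CM points of growing discriminant spread out over a complex modular curve according to the hyperbolic measure, by work of Duke \cite{duke} and Clozel--Ullmo \cite{CU}. Their $p$-adic behaviour is quite different. When the $p$-part of the conductor grows, Herrero--Menares--Rivera-Letelier \cite{HMRL} showed that they converge to a single point of the Berkovich $j$-line, the Gauss point.

Disegni \cite{dis} treated Shimura curves over totally real fields with arbitrary level at $p$. There is then one possible limit for each irreducible component of the special fibre of the canonical model. He sorted the CM points into explicit \emph{basins}, one for each component, and proved that the basin determines the limit.

The purpose of this paper is to give a short proof of Disegni's theorem. The rest of the introduction recalls the statement and explains the two local estimates on which the proof is based.

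\subsection{Shimura curves, integral models, and CM points}\label{setup}
We work in the setting of \cite[\S 1.1]{dis}. Let $F$ be a totally real field, $D$ a quaternion algebra over $F$ split at exactly one infinite place, and $v\mid p$ a finite place with $D_{v}=M_{2}(F_{v})$. Write $\OO$ for the ring of integers of $F_{v}$, $\vpi$ for a uniformiser, and $\Fv$ for the residue field, of cardinality $q$. Put
\[
U_{n}:=\ker\big(\GL_{2}(\OO)\to\GL_{2}(\OO/\vpi^{n})\big),\qquad M^{*}:=\Hom_{\OO}(M,F_{v}/\OO),\qquad A_{n}:=(\OO^{2})^{*}[\vpi^{n}].
\]
Let $U=U^{v}U_{v}\subset D_{\A^{\infty}}^{\times}$ be a compact open subgroup, small in the sense of \emph{loc.\ cit.}, with $U_{v}\subset\GL_{2}(\OO)$ arbitrary. The Shimura curve $X=X_{U}$ over $F$ has complex points
\[
D^{\times}\backslash(\C-\mathbf{R})\times D_{\A^{\infty}}^{\times}/U\ \cup\ \{\text{cusps}\}.
\]
The point $[h,g]$ has \emph{CM by $E$} if $h$ is fixed by $E^{\times}$ for a quadratic extension $E\subset D$ of $F$. Its \emph{conductor} (at $v$) is the integer $s\geq0$ such that
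\[
E_{v}\cap g_{v}M_{2}(\OO)g_{v}^{-1}=\OO_{s}:=\OO+\vpi^{s}\OO_{E_{v}}.
\]
These notions are Galois-invariant, so they apply to closed points of $X_{F_{v}}$, and by a CM point we will mean such a closed point. The field $E$ may vary with the point, and $E_{v}$ may be split. We choose $\theta$ with $\OO_{E_{v}}=\OO\oplus\OO\theta$ and put
\[
\phi:=\vpi^{s}\theta,\qquad\text{so that}\qquad \OO_{s}=\OO\oplus\OO\phi .
\]

\subsubsection*{The canonical model}
Let $\X=\X_{U}$ be the canonical model of $X_{F_{v}}$, a normal proper flat $\OO$-scheme, and let $\Y\subset\X$ be the complement of the closure of the cusps. We recall its standard properties from \cite[\S\S 1.4, 6, 7, 9.4]{carayol}; for $F=\Q$ see also \cite{KM,buzzard}.

Say that $U$ is \emph{principal of level} $n\geq1$ if $U_{v}=U_{n}$ and $U^{v}$ is sufficiently small in terms of $n$. In this case, shrinking $U^{v}$ gives a pro-(finite \'etale) cover of $\Y$, which carries a divisible $\OO$-module $\cG$ of dimension $1$ and height $2$. (As usual, $\OO$ is required to act on the Lie algebra through the structure map.) The group scheme $\cG[\vpi^{n}]$ descends to $\Y$. It has a Drinfeld level structure
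\[
\alpha\colon A_{n}\to\cG[\vpi^{n}](\Y),
\]
which is an isomorphism at each geometric point of characteristic $0$.

Let $C$ be a connected component of $\X_{\Fv}$, let $\lm\in\OO^{2}$ be a primitive vector, and let $\lm^{\perp}\subset A_{n}$ be its annihilator, a cyclic module with $q^{n}$ elements. The closure $V(\lm)^{C}$ of the locus in $C\cap\Y$ where $\alpha$ vanishes on $\lm^{\perp}$ is an irreducible component of $\X_{\Fv}$, and all irreducible components are of this form.\footnote{In \cite{dis}, $\lm$ is viewed as an injection $\OO\to\OO^{2}$, and our $\lm^{\perp}$ is the kernel of the map denoted there by $\lm_{n}^{*}$.}

A general $U$ contains a principal normal subgroup $U'$, and $\X_{U}=\X_{U'}/(U/U')$. Its irreducible components $V(\lm)^{C}$ are the images of the previous ones. They are indexed by the connected component $C$ and the class of $\lm$ in $U_{v}\backslash\mathbf{P}^{1}(F_{v})$. An ordinary point lies on exactly one of them.

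\subsubsection*{The divisible module of a CM point}
Let $\breve{F}_{v}$ be the completed maximal unramified extension of $F_{v}$, with residue field $k$. Let $z$ be a CM point of conductor $s$, lifted if necessary to a principal level. For a large enough finite extension $K$ of $\breve{F}_{v}$, with ring of integers $R$, it gives a point of $\Y(R)$. As $R$ is strictly henselian, this point lifts to the cover carrying $\cG$, and we obtain a divisible $\OO$-module $G$ over $R$. Write $G(\baar{K})$ for its module of torsion points.

By the theory of complex multiplication, the reduction of $z$ is ordinary if and only if $E_{v}$ is split, the order $\OO_{s}$ acts on $G$, and there is an $\OO_{s}$-linear isomorphism\footnote{This is part of the setup of \cite{dis} when $E_{v}$ is a field, and the usual argument covers both cases. The Tate module of $G$ is a lattice with multiplier ring $\OO_{s}$ in a free $E_{v}$-module of rank one. By the reciprocity law, Galois acts on it through $E_{v}^{\times}$. Hence $\OO_{s}$ acts on $G$, by Tate's full faithfulness theorem \cite[Theorem 4]{tate}. Since $\vpi^{-1}(\phi-c)\notin\OO_{s}$ for $c\in\OO$, the action of $\phi$ on the dual lattice $G(\baar{K})^{*}$ is not scalar modulo $\vpi$. It therefore has a cyclic vector, and $G(\baar{K})^{*}\cong\OO_{s}$.}
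\begin{equation}\label{beta}
\beta\colon\OO_{s}^{*}\to G(\baar{K}).
\end{equation}

\subsection{Basins and the main theorem}
Extend the level structure of $z$ to an isomorphism $\alpha\colon(\OO^{2})^{*}\to G(\baar{K})$. Let $\tau\colon\OO_{s}\to\OO^{2}$ be the isomorphism dual to $\beta^{-1}\circ\alpha$, so that
\begin{equation}\label{tau}
\alpha(w)=\beta(w\circ\tau),
\end{equation}
and extend it $F_{v}$-linearly to $E_{v}$. Consider the following lines in $(\vpi^{-s}\OO/\OO)^{2}$:
\[
L_{s}(\tau):=\tau(\OO_{E_{v}})/\OO^{2},\qquad L_{s}(\lm):=(\vpi^{-s}\OO\lm+\OO^{2})/\OO^{2}.
\]
The $U_{v}$-orbit of $L_{s}(\tau)$ depends only on $z$.

\begin{defi*}[{\cite[\S 1.2]{dis}}]
The \emph{basin} $B_{V}$ of $V=V(\lm)^{C}$ consists of the CM points $z$ for which one of the following holds:
\begin{itemize}
\item $E_{v}$ is split, and the reduction of $z$ lies on $V$;
\item $E_{v}$ is a field, $U_{s}\subset U_{v}$, the reduction of $z$ lies on $C$, and $U_{v}L_{s}(\tau)=U_{v}L_{s}(\lm)$.
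\end{itemize}
\end{defi*}

The vector $\tau(\phi)$ is primitive, and $L_{s}(\tau)$ is generated by $\tau(\theta)=\vpi^{-s}\tau(\phi)$. Thus
\begin{equation}\label{line}
L_{s}(\tau)=L_{s}(\tau(\phi)).
\end{equation}
It follows that each CM point with $U_{s}\subset U_{v}$ lies in exactly one basin.

Let $X_{v}^{\an}$ be the Berkovich analytification \cite{ber} of $X_{F_{v}}$. It is a compact Hausdorff space, with a reduction map $\red\colon X_{v}^{\an}\to\X_{\Fv}$. The local ring of $\X$ at the generic point of a component $V$ is a discrete valuation ring, so this generic point has a unique preimage $\zeta_{V}$, the \emph{Shilov point} of $V$.

\begin{theoA}[{Disegni \cite[Theorem A]{dis}}]\label{main}
Let $(z_{j})$ be a sequence of CM points of $X_{F_{v}}$ whose conductors tend to infinity. Then $(z_{j})$ converges in $X_{v}^{\an}$ if and only if all but finitely many of its terms lie in one basin $B_{V}$. In that case its limit is $\zeta_{V}$.
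\end{theoA}

\subsection{Idea of proof, local estimates, and organisation of the paper}
Let $x$ be a cluster point of a sequence in $B_{V}$ with growing conductors. To show that $x=\zeta_{V}$, it is enough to know that $\red(x)$ is not a closed point and that it lies on $V$. Both properties follow from crude bounds on torsion points.

A point $P\in G(\baar{K})$ extends to the valuation ring $\baar{R}$ of $\baar{K}$. The locus in $\Spec\baar{R}$ where $P$ meets the zero section is defined by a principal ideal, and we denote by $\|P\|\leq1$ the absolute value of a generator. If $t$ is a coordinate on the formal group $G^{0}$, then $\|P\|=|t(P)|$ for $P\in G^{0}$, and $\|P\|=1$ otherwise. Define
\[
H_{m}:=\{\beta(\chi)\ :\ \vpi^{m}\chi=0,\ \chi(\phi)=0\}\subset G(\baar{K}),
\]
a cyclic $\OO$-module with $q^{m}$ elements. Finally, if $\eta\in R$ is a non-unit dividing $\vpi$, then $R/\eta$ is an Artinian local $k$-algebra. We say that $G$ is \emph{constant modulo} $\eta$ if there is an isomorphism $G_{R/\eta}\cong G_{k}\otimes_{k}R/\eta$ lifting the identity of $G_{k}$.

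\begin{propA}\label{local}
Let $G$ be a divisible $\OO$-module of dimension $1$ and height $2$ over $R$, with an action of $\OO_{s}$, $s\geq1$, and an isomorphism \eqref{beta}.
\begin{enumerate}
\item If $G$ is constant modulo $\eta$, then $|\eta|\geq|\vpi|^{1/(q^{s}-q^{s-1})}$.
\item If $1\leq n\leq s/2$, then $\|Q\|\leq|\vpi|^{1/q^{4n}}$ for every $Q\in H_{n}$.
\end{enumerate}
\end{propA}

The first bound tends to $1$ as $s$ grows, and it pushes the CM points away from every closed point of $\X_{\Fv}$. The second is independent of $s$, and it keeps the points of $B_{V}$ near $V$. We deduce Theorem~\ref{main} from Proposition~\ref{local} in \S\ref{sec2}, and we prove the proposition in \S\ref{sec3}. Apart from the background recalled above, we use only Weierstrass preparation, the rigidity of homomorphisms of $p$-divisible groups, and the structure of $\End(G_{k})$.

\subsubsection*{Related work}
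In \cite{dis}, closed points are excluded by the Serre--Tate theorem and the theory of quasicanonical liftings \cite{gross,meusers}. The component is then identified through an exact formula for the intersection numbers of CM curves with vertical curves, proved at infinite level by a method of Li \cite{li}. We neither use nor reprove that formula. We keep from \cite{dis} the division of the problem into these two steps, and the appeal to compactness. A shorter argument in \cite[\S 4.3]{nonsplit}, also based on quasicanonical liftings and intersection theory, attaches a component to a CM point of high conductor but does not identify it.

The phenomena behind Proposition~\ref{local} are classical. Part (1) is a weak form of Gross's computation of the modulus of a quasicanonical lifting. Part (2) is a weak form of the fact that $H_{n}$ is a canonical subgroup in the sense of Katz and Lubin \cite{katz73,lubin}, to whom the idea of sorting torsion points by size is due. Canonical subgroups of formal groups with complex multiplication are studied in \cite{lubin,schmitz}. They are used to locate CM points on the $j$-line in \cite{HMRL}, and to locate certain Hecke translates of CM points on curves with level at $p$ in \cite{FW}. Our contribution is to observe that the weak forms suffice for Theorem~\ref{main}, and to derive them directly from $\phi$, by one argument for split, inert and ramified $E_{v}$.

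\section{Reduction to the local estimates}\label{sec2}
In this section we prove Theorem~\ref{main}, assuming Proposition~\ref{local}.

\subsection{Distances on Berkovich curves}
Let $x\in X_{v}^{\an}$, and let $R_{x}$ be the valuation ring of its completed residue field. By properness, $x$ defines a map $\Spec R_{x}\to\X$, which sends the closed point to $\red(x)$. If $W\subset\X$ is a closed subscheme, its ideal generates a principal ideal of $R_{x}$. We denote by $d(x,W)\in[0,1]$ the absolute value of a generator. This number may be computed after any extension of valued fields.

\begin{lemm}\label{dist}
The function $d(\cdot,W)$ is continuous, and $d(x,W)<1$ if and only if $\red(x)\in W$.
\end{lemm}
\begin{proof}
The second assertion is immediate. For the first, cover $\X$ by finitely many affine open subsets. The points reducing into one of them form an affinoid, hence closed, subset of $X_{v}^{\an}$. On this subset $d(x,W)=\max_{i}|f_{i}(x)|$, where $f_{1},\dots,f_{r}$ are equations for $W$.
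\end{proof}

\subsection{Reduction}
Suppose that $U$ is principal of level $n$. For $V=V(\lm)^{C}$, view $C$ as an open subscheme of $\X_{\Fv}$, and consider the closed subscheme of $C\cap\Y$ defined by the equations $\alpha(w)=0$, $w\in\lm^{\perp}$. Let $W_{V}$ be its scheme-theoretic closure in $\X$. The support of $W_{V}$ is $V$.

\begin{lemm}\label{bounds}
Let $U$ be principal of level $n$, and let $z\in B_{V}$ have conductor $s\geq2n$. Then:
\begin{enumerate}
\item $d(z,a)\geq|\vpi|^{1/(q^{s}-q^{s-1})}$ for every (reduced) closed point $a$ of $\X_{\Fv}$;
\item $d(z,W_{V})\leq|\vpi|^{1/q^{4n}}$.
\end{enumerate}
\end{lemm}
\begin{proof}
(1) If $a\neq\red(z)$, then $d(z,a)=1$. Otherwise the ideal of $a$ generates a proper ideal $(\eta)\subset R$ containing $\vpi$, and $d(z,a)=|\eta|$. The map $\Spec R/\eta\to\Y$ factors through the finite residue field of $a$, whose image in $R/\eta$ lies in $k$. Hence this map factors through $\Spec k$. So does its lift to the cover carrying $\cG$, by the uniqueness of infinitesimal lifts along \'etale maps. Thus $G$ is constant modulo $\eta$, and Proposition~\ref{local}\,(1) applies.

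(2) We claim that $\alpha(\lm^{\perp})=H_{n}$. If $E_{v}$ is a field, then by \eqref{line} and the definition of $B_{V}$, the vectors $\lm$ and $\tau(\phi)$ span the same line modulo $\vpi^{n}$. So $\lm^{\perp}=\{w\in A_{n}:w(\tau(\phi))=0\}$, and the claim follows from \eqref{tau}. If $E_{v}$ is split, then $\red(z)$ is an ordinary point of $V$. The module $G^{0}[\vpi^{n}](\baar{K})$ therefore has $q^{n}$ elements and contains $\alpha(\lm^{\perp})$. It also contains $H_{n}$, by Proposition~\ref{local}\,(2). The three modules have the same cardinality, so they coincide.

Since $\red(z)\in C\cap\Y$, the claim gives
\[
d(z,W_{V})=\max\Big(|\vpi|,\ \max_{Q\in H_{n}}\|Q\|\Big),
\]
and we conclude by Proposition~\ref{local}\,(2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}, assuming Proposition~\ref{local}]
After discarding finitely many terms, we may assume that all the conductors exceed any given bound. We first show that if all the $z_{j}$ lie in $B_{V}$, then $z_{j}\to\zeta_{V}$.

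Suppose that $U$ is principal, and let $x$ be a cluster point of $(z_{j})$. By Lemma~\ref{bounds} and continuity, $d(x,a)=1$ for every closed point $a$, and $d(x,W_{V})<1$. By Lemma~\ref{dist}, $\red(x)$ is a non-closed point of the irreducible curve $V$. It is therefore the generic point, and $x=\zeta_{V}$. A sequence in a compact space with a single cluster point converges to it, so $z_{j}\to\zeta_{V}$.

For general $U$, choose a principal normal subgroup $U'$, and lift each $z_{j}$ to a CM point $z_{j}'$ under $\pi\colon\X_{U'}\to\X_{U}$. If $z_{j}'\in B_{V'}$, then $z_{j}\in B_{\pi(V')}$ by the definition of basins, so $\pi(V')=V$. Sort the $z_{j}'$ according to their basins. By the principal case, each of the finitely many resulting subsequences is finite or converges to some $\zeta_{V'}$ with $\pi(V')=V$. As $\pi$ is continuous and commutes with reduction, $\pi(\zeta_{V'})=\zeta_{V}$ and $z_{j}\to\zeta_{V}$.

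Conversely, suppose that $(z_{j})$ is not eventually in one basin. There are finitely many basins and they contain all the $z_{j}$, so two distinct basins $B_{V_{1}}$, $B_{V_{2}}$ each contain infinitely many terms. The corresponding subsequences converge to $\zeta_{V_{1}}\neq\zeta_{V_{2}}$. As $X_{v}^{\an}$ is Hausdorff, $(z_{j})$ has no limit.
\end{proof}

\section{Torsion points}\label{sec3}
It remains to prove Proposition~\ref{local}, whose notation we keep. Endomorphisms are $\OO$-linear, and a point has \emph{order} $\vpi^{m}$ if its annihilator in $\OO$ is exactly $(\vpi^{m})$.

\subsection{Preliminaries}
We use two standard facts.
\begin{itemize}
\item[(a)] Two homomorphisms of $p$-divisible groups over an Artinian local $k$-algebra that agree over the residue field are equal (rigidity, \cite[Lemma 1.1.3]{katz}).
\item[(b)] The ring $\End(G_{k})$ is the maximal order of the quaternion division algebra over $F_{v}$ if $G_{k}$ is connected. Otherwise $G_{k}=G_{k}^{0}\times F_{v}/\OO$ and $\End(G_{k})=\OO\times\OO$ (see \cite[Proposition 1.7]{Dr}). In both cases, it contains every element of $\End(G_{k})\otimes_{\OO}F_{v}$ that is integral over $\OO$.
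\end{itemize}

\begin{lemm}\label{product}
For $f\in\End(G)$ and $P\in G(\baar{K})$, we have $\|fP\|\leq\|P\|$. For every $m\geq1$,
\begin{equation}\label{prod}
\prod_{P\text{ of order }\vpi^{m}}\|P\|=|\vpi|.
\end{equation}
\end{lemm}
\begin{proof}
The section $fP$ vanishes wherever $P$ does, which gives the inequality. On $G^{0}$, multiplication by $\vpi^{m}$ is a power series $\vpi^{m}t+\cdots$. Its roots are simple, as $K$ has characteristic $0$. By Weierstrass preparation, it is a unit times $\prod_{P}(t-t(P))$, where $P$ runs over $G^{0}[\vpi^{m}](\baar{K})$. Comparing linear terms, we find that the product of the $\|P\|$ over all nonzero $P\in G[\vpi^{m}](\baar{K})$ is $|\vpi|^{m}$; the points outside $G^{0}$ contribute $1$. Divide by the same identity for $m-1$.
\end{proof}

We identify $G(\baar{K})$ with $(F_{v}/\OO)^{2}$ by $\beta(\chi)\mapsto(\chi(1),\chi(\phi))$. Then $H_{m}=\{(a,0):\vpi^{m}a=0\}$. Since $\phi^{2}=\vpi^{s}\cdot\vpi^{s}\theta^{2}$ lies in $\vpi^{s}\OO_{s}$, we have
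\begin{equation}\label{nilp}
\phi\cdot(a,b)=(b,0)\qquad\text{whenever }\vpi^{s}(a,b)=0.
\end{equation}

\subsection{Conclusion}
\begin{proof}[Proof of Proposition~\ref{local}]
(1) As $\theta$ is integral over $\OO$, by (b) it acts on $G_{k}$. It therefore acts on the constant module $G_{R/\eta}=G_{k}\otimes_{k}R/\eta$. By (a), the endomorphisms $\phi$ and $\vpi^{s}\theta$ of $G_{R/\eta}$ are equal. So for every $P\in G[\vpi^{s}](\baar{K})$, the point $\phi P$ vanishes modulo $\eta$. By \eqref{nilp}, this says that $\|Q\|\leq|\eta|$ for all $Q\in H_{s}$. Now $H_{s}$ contains $q^{s}-q^{s-1}$ points of order $\vpi^{s}$, and all the factors in \eqref{prod} are at most $1$. Hence
\[
|\vpi|\leq|\eta|^{q^{s}-q^{s-1}}.
\]

(2) There are at most $q^{4n}$ points of order $\vpi^{2n}$. By \eqref{prod}, one of them, say $P=(a,b)$, satisfies $\|P\|\leq|\vpi|^{1/q^{4n}}$. By the inequality in Lemma~\ref{product}, it suffices to show that $H_{n}\subset\OO_{s}P$.

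If $\vpi^{n}b=0$, then $\vpi^{n}P=(\vpi^{n}a,0)$ has order $\vpi^{n}$, so it generates $H_{n}$. If $\vpi^{n}b\neq0$, then $H_{n}\subset\OO\cdot(b,0)$; and $(b,0)=\phi P$ by \eqref{nilp}, because $2n\leq s$.
\end{proof}

This completes the proof of Theorem~\ref{main}.

\begin{rema*}
The global field $E$ entered only through the action of $\OO_{s}$ on $G$ and the isomorphism \eqref{beta}. The same proof therefore applies to closed points of $X_{F_{v}}$ that have complex multiplication only in this local sense.
\end{rema*}

\end{document}
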